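\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\modulus}[1]{\left\lvert #1 \right\rvert}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\dx}{\,\mathrm{d}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title[Analyticity of dominated semigroups]{Analyticity of dominated positive semigroups follows by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
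	We give a short and elementary proof of Gl\"uck's theorem that a positive $C_0$-semigroup $S$ on a Banach lattice is analytic if it is dominated by an analytic semigroup $T$.

	The proof rests on one inequality, which shows that $S$ is close in operator norm to an average of products that contain $T$ as a factor. It needs no spectral theory of positive operators, gives an explicit resolvent bound, and shows that bounded analyticity and immediate norm continuity pass from $T$ to $S$ as well.
\end{abstract}

\maketitle

Arendt's question whether analyticity passes from a positive semigroup to the positive semigroups below it \cite{Nagel2004} was settled by Gl\"uck \cite[Theorem~1]{Glueck2022}.
In this note we derive his result, together with its bounded version, directly from the semigroup law:

\begin{theorem}
	\label{thm:main}
	Let $E$ be a complex Banach lattice and let $T$ be an analytic $C_0$-semigroup on $E$.
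	Then every $C_0$-semigroup $S$ on $E$ that satisfies $0 \le S(t) \le T(t)$ for all $t \ge 0$ is analytic.
	If $T$ is bounded analytic, then $S$ is bounded analytic, too.
\end{theorem}

Here, \emph{bounded analytic} means analytic and bounded on some sector around $(0,\infty)$.
The second assertion answers the question that follows \cite[Examples~7]{Glueck2022}.

The proof in \cite{Glueck2022} lifts both semigroups to operators on $\ell^\infty((0,t_0];E)$.
It then combines Kato's characterization of analyticity \cite{Kato1970} with a theorem of R\"abiger and Wolff on the peripheral spectrum of dominated operators \cite[Theorem~1.4]{RaebigerWolff1997}.
Dobrick \cite[Theorem~2.3]{Dobrick2026} recently deduced the latter, in a stronger form, from Vesentini's theorem on the subharmonicity of the spectral radius, and this can be used to shorten that route.
The analogue for Ritt operators, due to Borichev, Gomilko and Tomilov \cite[Section~9]{BorichevGomilkoTomilov2026}, also relies on the R\"abiger--Wolff theorem.
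The argument below uses none of these results.

From the theory of Banach lattices \cite{Schaefer1974} we need two facts: the positive cone is closed, so integration preserves inequalities, and operators $0 \le U \le V$ satisfy $\norm{U} \le \norm{V}$.
Integrals of operator-valued functions are understood in the strong sense, and $\Res(\lambda,A) := (\lambda - A)^{-1}$.
Besides basic semigroup theory, the only result we quote is the textbook description of bounded analytic semigroups \cite[Theorem~II.4.6]{EngelNagel2000}:

\begin{proposition}
	\label{prop:textbook}
	Let $A$ generate a bounded $C_0$-semigroup $S$ on a complex Banach space. The following are equivalent:
	\begin{enumerate}[label=\upshape(\roman*)]
		\item
		$S$ is bounded analytic.

		\item
		For each $t > 0$ the range of $S(t)$ lies in the domain of $A$, and one has $\sup_{t > 0} \norm{tAS(t)} < \infty$.

		\item
		There is $K \ge 0$ such that $\norm{\Res(\lambda,A)} \le K / \modulus{\im \lambda}$ whenever $\re \lambda > 0$ and $\im \lambda \ne 0$.
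	\end{enumerate}
\end{proposition}

One would like to transfer the regularity of $T$ to $S$ by replacing a factor $S(s)$ of $S(t+s)$ with $T(s)$, for a short time $s$.
The obstacle is that $T(s) - S(s)$ need not be small: for $T(s) = \id$ and $S(s) = \operatorname{diag}(e^{-ns})_{n \ge 1}$ on $\ell^2$, this difference has norm $1$ for all $s > 0$.
However, we are free to choose the position of the factor that we replace, and on average over all positions the error is small.
So for $s,t > 0$ we set
\begin{align*}
	V(t,s) := \frac{1}{t} \int_0^t S(r) \, T(s) \, S(t-r) \dx r.
\end{align*}

\begin{lemma}
	\label{lem:average}
	Let $S$ and $T$ be $C_0$-semigroups on a Banach lattice with $0 \le S(t) \le T(t)$ for all $t \ge 0$. Then
	\begin{align*}
		0 \le V(t,s) - S(t+s) \le \frac{s}{t} \, T(t+s)
		\qquad \text{for all } s,t > 0.
	\end{align*}
\end{lemma}

The auxiliary function in the proof is the one familiar from Duhamel's formula.
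We integrate its increments rather than its derivative, which need not exist.

\begin{proof}[Proof of Lemma~\ref{lem:average}]
	For $r \in [0,t+s]$ let $F(r) := T(r) S(t+s-r)$, so that $0 \le F(r) \le T(t+s)$.
	For $r \in [0,t]$ we have
	\begin{align*}
		0
		& \le S(r) \big(T(s) - S(s)\big) S(t-r) \\
		& \le T(r) \big(T(s) - S(s)\big) S(t-r)
		= F(r+s) - F(r).
	\end{align*}
	Since $S(r)S(s)S(t-r) = S(t+s)$, integration over $[0,t]$ gives
	\[
		0 \le t \big(V(t,s) - S(t+s)\big)
		\le \int_t^{t+s} F(r) \dx r - \int_0^s F(r) \dx r
		\le s \, T(t+s).
		\qedhere
	\]
\end{proof}

As $V(t,s)$ depends on $s$ only through $T(s)$, the increments of $T$ control those of $S$:

\begin{corollary}
	\label{cor:increments}
	In the setting of Lemma~\ref{lem:average}, suppose that $\norm{T(t)} \le M$ for all $t \ge 0$. Then, for all $s,t,h > 0$,
	\begin{align*}
		\norm{S(t+s+h) - S(t+s)} \le M \, \frac{2s+h}{t} + M^2 \norm{T(s+h) - T(s)}.
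	\end{align*}
\end{corollary}

\begin{proof}
	By the lemma, replacing $S(t+s+h)$ with $V(t,s+h)$ and $S(t+s)$ with $V(t,s)$ causes errors of norm at most $M(s+h)/t$ and $Ms/t$, respectively.
	Since $\norm{S(r)} \le M$ for all $r$, the difference $V(t,s+h) - V(t,s)$ has norm at most $M^2 \norm{T(s+h) - T(s)}$.
\end{proof}

It remains to turn this into a resolvent bound.
We do so by comparing two times that lie half a period of $e^{-\mathrm{i} t \im \lambda}$ apart.
This idea is classical: it belongs to the analyticity criteria of Neuberger, Beurling and Kato \cite{Neuberger1970, Beurling1970, Kato1970}, see also \cite{Fackler2013}.
The case that we need takes only a few lines and is included in the proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Multiplying both semigroups by $e^{-\omega t}$ for a large $\omega$ makes $T$ bounded analytic, and affects neither the domination nor the analyticity of $S$.
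	So it suffices to prove the second assertion.
	Let $A$ and $B$ be the generators of $S$ and $T$, and put
	\begin{align*}
		M := \sup_{t \ge 0} \norm{T(t)},
		\qquad
		C := \sup_{t > 0} \norm{tBT(t)}.
	\end{align*}
	By Proposition~\ref{prop:textbook}(ii), $C$ is finite, and integrating $BT(r)$ over $[s,s+h]$ yields $\norm{T(s+h) - T(s)} \le Ch/s$.
	Fix a positive integer $k \ge 3M + M^2 C$.

	Let $\re \lambda > 0$ and $\im \lambda \ne 0$, and set $h := \pi / \modulus{\im \lambda}$ and $\tau := (k^2+k)h$.
	Corollary~\ref{cor:increments} with $t = k^2 h$ and $s = kh$ gives
	\begin{align}
		\label{eq:gap}
		\norm{S(\tau+h) - S(\tau)} \le M \, \frac{2k+1}{k^2} + \frac{M^2 C}{k} \le 1.
	\end{align}
	The resolvent $R := \Res(\lambda,A) = \int_0^\infty e^{-\lambda r} S(r) \dx r$ satisfies
	\begin{align*}
		R = \int_0^u e^{-\lambda r} S(r) \dx r + e^{-\lambda u} S(u) R
		\qquad \text{for all } u \ge 0,
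	\end{align*}
	where the integral has norm at most $Mu$.
	By our choice of $h$, the number $q := -e^{-\lambda h}$ lies in $(0,1)$.
	We add $q$ times the identity for $u = \tau$ to the identity for $u = \tau + h$, and obtain from~\eqref{eq:gap} that
	\begin{align*}
		(1+q) \norm{R}
		& \le M(2\tau + h) + q \norm{e^{-\lambda \tau} \big(S(\tau) - S(\tau+h)\big) R} \\
		& \le M(2\tau + h) + q \norm{R}.
	\end{align*}
	Therefore
	\begin{align}
		\label{eq:resolvent}
		\norm{\Res(\lambda,A)} \le M(2\tau+h) = \frac{\pi M (2k^2 + 2k + 1)}{\modulus{\im \lambda}},
	\end{align}
	and the bounded semigroup $S$ is bounded analytic by Proposition~\ref{prop:textbook}(iii).
\end{proof}

\begin{remark}
	The constant in~\eqref{eq:resolvent} can be chosen to depend on $M$ and $C$ only, so it is the same for all positive semigroups below $T$.
	Some loss in the angle is unavoidable by \cite[Examples~7(b) and~8(b)]{Glueck2022}.
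	Without the explicit constant, bounded analyticity of $S$ could also be obtained from the method of \cite{Glueck2022}, by using the global form of Kato's criterion that is recorded in \cite[Section~2.3]{BorichevGomilkoTomilov2026}.
\end{remark}

\begin{remark}
	The lattice operations play no role in the proof.
	On the complexification of an ordered Banach space with closed, normal and generating cone, there is a constant $c$ such that $0 \le U \le V$ implies $\norm{U} \le c \norm{V}$.
	Hence Theorem~\ref{thm:main} holds on such spaces, with the same proof and larger constants.
\end{remark}

Analyticity of $T$ was not assumed in Corollary~\ref{cor:increments}.
We end with a second application of that estimate.

\begin{corollary}
	In the setting of Lemma~\ref{lem:average}, if $T$ is continuous on $(0,\infty)$ with respect to the operator norm, then so is $S$.
\end{corollary}

\begin{proof}
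	By rescaling we can arrange that $\norm{T(t)} \le M$ for all $t \ge 0$.
	For $0 < s < \tau$, Corollary~\ref{cor:increments} with $t = \tau - s$ shows that
	\begin{align*}
		\limsup_{h \downarrow 0} \norm{S(\tau+h) - S(\tau)} \le \frac{2Ms}{\tau - s}.
	\end{align*}
	Letting $s \downarrow 0$ we see that the left-hand side is $0$.
	Since $\norm{S(u+h) - S(u)} \le M \norm{S(\tau+h) - S(\tau)}$ for all $u \ge \tau$, the semigroup $S$ is uniformly norm continuous on $[\tau,\infty)$ for every $\tau > 0$.
\end{proof}

\end{document}
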